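\documentclass[notitlepage]{revtex4-1}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper, left=3cm, right=2cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title{CONSTRUCTING A POLYNOMIAL WITH NO ZEROS IN THE BALL\\
THAT VANISHES ON A PRESCRIBED KNOT OR LINK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every link $L$ we construct a polynomial $p:\mathbb{C}^{2}\rightarrow\mathbb{C}$ that has no zeros in the open unit ball and whose zeros on the unit three-sphere form a link consisting of $L$ and one further component for each component of $L$. The copy of $L$ can be placed $C^{1}$-close to any given Legendrian representative. If only its link type is prescribed, the degree of $p$ is at most linear in the size of a grid diagram. We also prove that the approximation statement is false without the further components.
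\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A complex curve in $\mathbb{C}^{2}$ can meet the unit three-sphere $S^{3}$ in a link in two very different ways. It can cross the sphere, or it can touch the sphere along the whole link and stay outside the open unit ball $B$. Links of the first kind are the quasipositive links \cite{rudolph2005}. For them it does not matter whether the curve is algebraic, since a transverse intersection survives polynomial approximation. For links of the second kind it does matter, because an arbitrarily small perturbation can push the curve into the ball or lift it off the sphere. This paper is about the second kind.

Rudolph \cite{rudolph1992, rudolph2005} calls a link $L\subset S^{3}$ a \emph{totally tangential $\mathbb{C}$-link} if there is a function $g$, holomorphic near $\overline{B}$, whose zero set in $\overline{B}$ is $L$ and which satisfies $dg\neq0$ on $L$. (The contact between curve and sphere is then automatically non-degenerate.) Using a theorem of Burns and Stout \cite{bs1976}, he showed that these are exactly the real-analytic Legendrian links. They are therefore dense among all Legendrian links and represent every link type. He asked whether $g$ can be taken to be a polynomial after an isotopy of $L$ \cite[Section 5]{rudolph2005}.

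The classical polynomial examples are $1-C\zeta_{1}^{j}\zeta_{2}^{k}$ for a suitable constant $C$, which give torus links. Bode \cite{bode2024}, who uses totally tangential links to describe knotted electromagnetic fields, found linear equations that produce candidates for $g$ for any link type. These equations do not exclude zeros inside the ball.

The same polynomials appear in function theory. A polynomial without zeros in $B$ is called \emph{stable}, and its zeros on $S^{3}$ form its \emph{boundary zero set}. Whether this set is finite or contains a curve governs cyclicity in Dirichlet-type spaces \cite{kv2023}, and its structure is studied in \cite{vwz2026, vavitsas2026}. Knese, Pascoe and Sola \cite{kps2026} gave a complete local description of stable polynomials near a boundary zero. They pointed out how few irreducible examples with a curve of boundary zeros are known, added a new one and asked what other examples there are. As far as we know, no knot other than a torus knot has been shown to occur as such a curve.

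We show that every knot occurs. Let us call a stable polynomial $p$ \emph{tangential} if its boundary zero set is a non-empty link on which $dp\neq0$.

\begin{thm}
\label{thmintro}
Every link type occurs as a sublink of the boundary zero set of a tangential polynomial. In particular, every knot type occurs as a connected component of the boundary zero set of an irreducible stable polynomial.
\end{thm}

The construction controls the position of the link, the remaining zeros and the degree.

\begin{thm}
\label{thmintro2}
Let $L\subset S^{3}$ be a smooth Legendrian link with $c$ components. Then there is a tangential polynomial $p$ such that
\begin{itemize}
\item $p^{-1}(0)\cap S^{3}$ is the disjoint union of two links $L_{+}$ and $L_{-}$ with $c$ components each,
\item $L_{+}$ is as close to $L$ as we wish in the $C^{1}$-topology, and is Legendrian isotopic to $L$,
\item $p$ has $c$ irreducible factors, each of which defines a curve of geometric genus one containing one component of $L_{+}$ and one of $L_{-}$.
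\end{itemize}
If instead of the second property we only ask that $L_{+}$ has the link type of a given grid diagram of size $n$, then we can arrange that $\deg p\leq Cn$, where $C$ is an absolute constant.
\end{thm}

In the holomorphic setting no link $L_{-}$ is needed. Our last result says that for polynomials it cannot be avoided. Let $S=S^{3}\cap\mathbb{R}^{2}$, which is the boundary zero set of $\zeta_{1}^{2}+\zeta_{2}^{2}-1$.

\begin{thm}
\label{thmintro3}
There is a $C^{1}$-neighbourhood $\mathcal{U}$ of $S$ in the space of smooth Legendrian knots such that every knot in $\mathcal{U}$ that is the boundary zero set of a tangential polynomial lies on a conic. Consequently there is a non-empty $C^{1}$-open set of Legendrian knots, none of which is the boundary zero set of a tangential polynomial.
\end{thm}

Together these theorems settle the approximation problem for knots: one additional component is always enough and is sometimes necessary. They do not decide Rudolph's question in its original form, which allows arbitrary isotopies but no additional components.

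As in the construction of semiholomorphic polynomials by Bode and Dennis \cite{bd2016}, we interpolate the link by a curve of a special form, obtain the polynomial from this parametrisation for small values of a parameter, and read off the degree from the number of interpolation points. Here the special curves are chains of arcs of conics. We join these conics by opening nodes and solving a period problem, a method familiar from Traizet's work on minimal surfaces \cite{traizet2002}.

Section \ref{main} introduces the chains, which we call necklaces, and turns a generic necklace into a tangential polynomial. Section \ref{algo} explains how to find a generic necklace near a given link. In Section \ref{Props} we bound the degree, show that our links are peak sets of rational functions and prove Theorem \ref{thmintro3}.

\section{Stable polynomials with knotted boundary zeros}
\label{main}

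We write $(\zeta_{1},\zeta_{2})$ for the coordinates on $\mathbb{C}^{2}$ and make the projective change of coordinates
\begin{equation}
z=\frac{1-\zeta_{1}}{2(1+\zeta_{1})},\qquad w=\frac{\zeta_{2}}{1+\zeta_{1}}.
\end{equation}
The ball becomes $\{F<0\}$, where $F=|w|^{2}-2\re z$. The new line at infinity meets $\overline{B}$ only in the point $P_{\infty}=[z:w:1]=[1:0:0]$, and $S^{3}\backslash\{P_{\infty}\}=\{F=0\}$. A curve in $\{F=0\}$ is Legendrian if and only if $dz=\overline{w}\,dw$. Thus every curve $\omega$ in the $w$-plane has a Legendrian lift, which is unique up to adding an imaginary constant to $z$. The lift of a closed curve is closed if and only if
\begin{equation}
A(\omega):=\im\int\overline{\omega}\,d\omega=0.
\end{equation}
For $\gamma\in\mathbb{C}\backslash\{0\}$, $W\in\mathbb{C}$ and $h\in\mathbb{R}$ the \emph{similarity}
\begin{equation}
(z,w)\mapsto\left(|\gamma|^{2}z+\overline{W}\gamma w+\tfrac{1}{2}|W|^{2}+\rmi h,\ W+\gamma w\right)
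\end{equation}
is an automorphism of the ball. Those with $\gamma=1$ are called translations.

\subsection{Parametrised curves outside the ball}
\label{criterion}

Let $X$ be a compact connected Riemann surface with an antiholomorphic involution $\sigma$ whose fixed set $X_{\mathbb{R}}$ is not empty. For a meromorphic function $w$ on $X$ put $w^{*}(x)=\overline{w(\sigma x)}$. The following lemma reduces stability to a condition on a single function.

\begin{lemma}
\label{crit}
Let $w$ be a meromorphic function on $X$ such that
\begin{itemize}
\item[(a)] the poles of $w$ are simple and do not lie on $X_{\mathbb{R}}$,
\item[(b)] $w^{*}dw$ is exact,
\item[(c)] $w(x)\neq w(\sigma x)$ in $\mathbb{CP}^{1}$ for all $x\notin X_{\mathbb{R}}$, and $dw\neq0$ on $X_{\mathbb{R}}$.
\end{itemize}
Then $w^{*}dw$ has a primitive $z$ with $z+z^{*}=ww^{*}$. The map $\varphi=(z,w):X\rightarrow\mathbb{CP}^{2}$ sends $X_{\mathbb{R}}$ to a Legendrian curve in $S^{3}$ and $X\backslash X_{\mathbb{R}}$ to the complement of $\overline{B}$.

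If $\varphi$ is injective on $X_{\mathbb{R}}$, then $\varphi(X)$ is defined by an irreducible tangential polynomial with boundary zero set $\varphi(X_{\mathbb{R}})$, whose degree is the number of poles of $w$.
\end{lemma}

\begin{proof}
For any primitive $z$ the function $z+z^{*}-ww^{*}$ is a real constant, which we can make zero. On $X_{\mathbb{R}}$ we have $w^{*}=\overline{w}$ and $z^{*}=\overline{z}$, so there $F\circ\varphi=0$ and $dz=\overline{w}\,dw$.

At a pole of $w$ the function $w^{*}$ is finite by (c), so $z$ has at most a simple pole. Hence $F\circ\varphi\rightarrow+\infty$, and the image point lies on the line at infinity and differs from $P_{\infty}$. At a pole of $w^{*}$ the exact form $w^{*}dw$ has at most a simple pole, and therefore none. So $z$ is holomorphic wherever $w$ is, and $F\circ\varphi$ attains its minimum.

Suppose that $F\circ\varphi\leq0$ somewhere outside $X_{\mathbb{R}}$. Then the minimum is attained at a point $x_{0}\notin X_{\mathbb{R}}$. Choose a local coordinate $t$ at $x_{0}$ with $w=w(x_{0})+t^{k}$. If $w^{*}(x_{0})$ is finite, then
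\begin{equation}
F(\varphi(t))-F(\varphi(0))=2\re\left[\left(\overline{w(x_{0})}-w^{*}(x_{0})\right)t^{k}\right]+O(|t|^{k+1}),
\end{equation}
and the coefficient of $t^{k}$ is non-zero by (c). If $w^{*}$ has a pole at $x_{0}$, then $k\geq2$ and $z-z(x_{0})$ vanishes to order exactly $k-1$. The same difference then equals $\re(Ct^{k-1})+O(|t|^{k})$ with $C\neq0$. In both cases it takes negative values, which is a contradiction.

If $\varphi$ is injective on $X_{\mathbb{R}}$, each point of $\varphi(X_{\mathbb{R}})$ has exactly one preimage in $X$, and $\varphi$ is an immersion there. Hence $\varphi$ is birational onto its image, and the image is smooth along $\varphi(X_{\mathbb{R}})$. The degree is found by intersecting with the line at infinity.
\end{proof}

\subsection{Necklaces}
\label{necklaces}

The images of $S$ under automorphisms of the ball are called \emph{$\mathbb{R}$-circles}. Those through $P_{\infty}$ are the lifts of the straight lines in the $w$-plane \cite[Chapter 4]{goldman1999}. The lifts of the lines parallel to the real axis are
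\begin{equation}
\left(\tfrac{1}{2}s^{2}-2\rmi\mu s+2\mu^{2}+2\rmi\lambda,\ s+2\rmi\mu\right),\qquad s\in\mathbb{R},
\end{equation}
with $(\mu,\lambda)\in\mathbb{R}^{2}$. They are the fibres of a smooth map $S^{3}\backslash\{P_{\infty}\}\rightarrow\mathbb{R}^{2}$. We apply the automorphism $(z,w)\mapsto(1/z,w/z)$ and put $s=2/\tau$. This shows that the $\mathbb{R}$-circles that are tangent to the real $w$-axis at the origin are the curves $\Gamma_{\mu,\lambda}$ given by
\begin{equation}
z_{\mu,\lambda}(\tau)=\frac{\tau^{2}}{2Q(\tau)},\qquad w_{\mu,\lambda}(\tau)=\frac{\tau(1+\rmi\mu\tau)}{Q(\tau)},\qquad Q(\tau)=1-2\rmi\mu\tau+(\mu^{2}+\rmi\lambda)\tau^{2},
\end{equation}
for $\tau\in\mathbb{RP}^{1}$. In the same way, the $\mathbb{R}$-circles that are tangent to a given Legendrian direction at any point $P$ are the fibres of a smooth map $S^{3}\backslash\{P\}\rightarrow\mathbb{R}^{2}$. In particular, two of them meet only in $P$.

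Direct calculation gives
\begin{equation}
\label{eq:ident}
w_{\mu,\lambda}'=\frac{Q^{*}}{Q^{2}},\qquad
\frac{w_{\mu,\lambda}(\tau)-w_{\mu,\lambda}(\overline{\tau})}{\tau-\overline{\tau}}=\frac{1+2\rmi\mu\re\tau+(\mu^{2}-\rmi\lambda)|\tau|^{2}}{Q(\tau)Q(\overline{\tau})}.
\end{equation}
The last numerator has positive real part. Let $(\mu,\lambda)\neq(0,0)$. Then $Q$ has two distinct roots. It has no root in common with $Q^{*}$, since such a root would satisfy both $1+\mu^{2}\tau^{2}=0$ and $\lambda\tau=2\mu$. It follows that $w_{\mu,\lambda}$ satisfies conditions (a) and (c) of Lemma \ref{crit} on $\mathbb{CP}^{1}$, and that its derivative vanishes at the conjugates of its two poles.

By an \emph{arc} we mean a plane curve $W+\gamma w_{\mu,\lambda}(\tau)$, $\tau\in[0,1]$. Its curvature at $\tau=0$ is $6\mu/|\gamma|$. Let $\theta_{-}$ and $\theta_{+}$ be the angles from its chord to its initial and final tangent. Let $\mathcal{A}$ be the value of $A$ on the arc, after it has been translated to start at $0$ and scaled to have a chord of length one. To first order in $(\mu,\lambda)$ we have $w_{\mu,\lambda}=\tau+\rmi(3\mu\tau^{2}-\lambda\tau^{3})$, and so to first order
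\begin{equation}
\theta_{-}=-3\mu+\lambda,\qquad\theta_{+}=3\mu-2\lambda,\qquad\mathcal{A}=\mu-\tfrac{1}{2}\lambda=\tfrac{1}{6}(\theta_{+}-\theta_{-}).
\end{equation}
We can therefore fix $\theta_{*}\in(0,\pi/3)$ such that on the square $|\theta_{\pm}|<\theta_{*}$ the angles are smooth coordinates for $(\mu,\lambda)$ near $(0,0)$, and
\begin{equation}
\label{eq:small}
2|\mathcal{A}|+\left|\frac{\partial\mathcal{A}}{\partial\theta_{-}}+\frac{\partial\mathcal{A}}{\partial\theta_{+}}\right|\leq\frac{1}{4}.
\end{equation}

\begin{defi}
A necklace consists of $N\geq8$ points $W_{m}\in\mathbb{C}$ and unit vectors $T_{m}\in\mathbb{C}$, $m\in\mathbb{Z}/N\mathbb{Z}$, such that $W_{m+1}-W_{m}$ is non-zero and makes an angle less than $\theta_{*}$ with both $T_{m}$ and $T_{m+1}$.
\end{defi}

The $m$th arc of a necklace is the arc from $W_{m}$ to $W_{m+1}$ with tangents $T_{m}$ and $T_{m+1}$ at its ends. Together the arcs form a closed $C^{1}$-curve $\omega$. With $\ell_{m}=|W_{m+1}-W_{m}|$ we have
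\begin{equation}
\label{eq:area}
A(\omega)=\sum_{m}\im\left(\overline{W}_{m}W_{m+1}\right)+\sum_{m}\ell_{m}^{2}\,\mathcal{A}(\theta_{m,-},\theta_{m,+}).
\end{equation}

\begin{lemma}
\label{gradient}
The gradient of $A(\omega)$ with respect to any vertex $W_{m}$ has length at least $(\ell_{m-1}+\ell_{m})/4$.
\end{lemma}

\begin{proof}
The gradient of the first sum in Eq. (\ref{eq:area}) has length $|W_{m+1}-W_{m-1}|\geq(\ell_{m-1}+\ell_{m})/2$. Moving one end of a chord of length $\ell$ at unit speed changes $\ell$ at a rate of at most $1$. It changes both angles at the same rate, which is at most $1/\ell$. By Eq. (\ref{eq:small}) the gradient of the second sum has length at most $(\ell_{m-1}+\ell_{m})/4$.
\end{proof}

A necklace with $A(\omega)=0$, together with a choice of Legendrian lift, is called a \emph{Legendrian necklace}. We write $P_{m}$ for the lift of $W_{m}$ and $\Gamma_{m}$ for the $\mathbb{R}$-circle that contains the lift of the $m$th arc. The circles $\Gamma_{m-1}$ and $\Gamma_{m}$ are tangent at $P_{m}$.

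\begin{defi}
\label{generic}
A Legendrian necklace is generic if
\begin{itemize}
\item[(i)] none of its arcs is straight,
\item[(ii)] at every vertex the two adjacent arcs have different curvatures,
\item[(iii)] $\Gamma_{m}$ and $\Gamma_{n}$ are disjoint unless $m$ and $n$ are equal or adjacent.
\end{itemize}
\end{defi}

By (ii), the circles $\Gamma_{m-1}$ and $\Gamma_{m}$ of a generic necklace are distinct and hence meet only in $P_{m}$.

\subsection{From a necklace to a polynomial}
\label{glue}

The aim of this section is the following result.

\begin{thm}
\label{gluing}
For a generic Legendrian necklace with $N$ arcs and all small $\varepsilon>0$ there is an irreducible tangential polynomial of degree $2N$, defining a curve of geometric genus one, whose boundary zero set consists of two knots $K_{+}$ and $K_{-}$. As $\varepsilon\rightarrow0$, the knot $K_{+}$ converges to the lift of $\omega$ in the $C^{1}$-topology, and both knots eventually lie in any given neighbourhood of $\bigcup_{m}\Gamma_{m}$.
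\end{thm}

After the substitution $\tau=u/(1+u)$ the $m$th arc becomes $W_{m}+f_{m}(u)$, $u\in[0,\infty]$, where
\begin{equation}
f_{m}(u)=\frac{a_{m,1}u}{u-t_{m,1}}+\frac{a_{m,2}u}{u-t_{m,2}}.
\end{equation}
The two poles are distinct, not real and not conjugate to each other, and $f_{m}'(\overline{t}_{m,j})=0$. We collect the numbers $a_{m,j}$ and $t_{m,j}$ in a vector $\xi_{0}\in\mathbb{C}^{4N}$ and from now on let them vary freely in a small neighbourhood of $\xi_{0}$.

For such a vector $\xi$ we extend the $f_{m}$ periodically to all $m\in\mathbb{Z}$ and put
\begin{equation}
\Delta_{m}=f_{m}(\infty),\qquad\tilde{f}_{m}(v)=f_{m}(-1/v)-\Delta_{m}.
\end{equation}
We keep $W_{0}$ fixed and define the other vertices by $W_{m+1}=W_{m}+\Delta_{m}$. At $\xi_{0}$ the numbers $\alpha_{m}=f_{m}'(0)$ and $\beta_{m}=\tilde{f}_{m-1}'(0)$ are both positive multiples of $T_{m}$.

For small $\varepsilon>0$ the series
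\begin{equation}
\label{eq:series}
w(u)=W_{0}+\sum_{m\geq0}f_{m}(\varepsilon^{m}u)+\sum_{m<0}\left(f_{m}(\varepsilon^{m}u)-\Delta_{m}\right)
\end{equation}
converges to a meromorphic function on $\mathbb{C}\backslash\{0\}$ with simple poles at the points $\varepsilon^{-m}t_{m,j}$. It satisfies $w(\varepsilon^{-N}u)=w(u)+\Delta_{0}+\ldots+\Delta_{N-1}$. In the \emph{$m$th chart}, by which we mean the rescaling $u\mapsto\varepsilon^{-m}u$, it takes the form
\begin{equation}
\label{eq:chart}
w=W_{m}+g_{m}(u)+\tilde{g}_{m}(v),\qquad v=-\varepsilon/u,
\end{equation}
where
\begin{equation}
g_{m}(u)=\sum_{k\geq0}f_{m+k}(\varepsilon^{k}u),\qquad\tilde{g}_{m}(v)=\sum_{k\geq0}\tilde{f}_{m-1-k}(\varepsilon^{k}v).
\end{equation}
These two functions are holomorphic on a fixed disk around $0$ and vanish at $0$. They depend continuously on $(\xi,\varepsilon)$, and at $\varepsilon=0$ they equal $f_{m}$ and $\tilde{f}_{m-1}$. On compact subsets of $\mathbb{C}\backslash\{0\}$ in the $m$th chart we have $w=W_{m}+f_{m}+O(\varepsilon)$. The region where both $u$ and $v$ are small is the \emph{$m$th neck}. We use the involution $\sigma(u)=\overline{u}$.

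\begin{lemma}
\label{periods}
For all small $\varepsilon>0$ there is a vector $\xi_{\varepsilon}$, with $\xi_{\varepsilon}\rightarrow\xi_{0}$ as $\varepsilon\rightarrow0$, such that $w$ descends to the torus $X=(\mathbb{C}\backslash\{0\})/\varepsilon^{N\mathbb{Z}}$ and $w^{*}dw$ is exact on $X$.
\end{lemma}

\begin{proof}
We first list the equations. Work in the $m$th chart and let $b_{m,j}=a_{m,j}t_{m,j}$ be the residue of $w$ at $t_{m,j}$. The residue of $w^{*}dw$ at $\overline{t}_{m,j}$ is
\begin{equation}
R_{m,j}=\overline{b}_{m,j}\,w'(\overline{t}_{m,j}).
\end{equation}
Since $w^{*}dw+w\,dw^{*}$ is exact, its residue at $t_{m,j}$ is $-\overline{R}_{m,j}$.

Write $g_{m}=\sum_{n}g_{m,n}u^{n}$ and $\tilde{g}_{m}=\sum_{n}\tilde{g}_{m,n}v^{n}$. By Eq. (\ref{eq:chart}) the period around the $m$th neck is
\begin{equation}
\label{eq:neck}
\frac{1}{2\pi\rmi}\oint_{|u|=\sqrt{\varepsilon}}w^{*}dw=-2\rmi\varepsilon\,\Theta_{m},\qquad\Theta_{m}=\sum_{n\geq1}n(-\varepsilon)^{n-1}\im\left(\overline{\tilde{g}_{m,n}}\,g_{m,n}\right).
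\end{equation}
The real number $\Theta_{m}$ is continuous up to $\varepsilon=0$, where it equals $\im(\overline{\beta}_{m}\alpha_{m})$. The residue theorem on the annulus between two consecutive necks gives
\begin{equation}
\label{eq:residue}
-\varepsilon(\Theta_{m+1}-\Theta_{m})=\im(R_{m,1}+R_{m,2}).
\end{equation}

Finally, let $A_{\varepsilon}=\im\int\overline{w}\,dw$, taken along the real interval $[\varepsilon^{1/2},\varepsilon^{1/2-N}]$ in the original coordinate. The part of this path that lies in a neck $|u|,|v|\leq r$ has an image of length $O(r)$, uniformly in $\xi$ and $\varepsilon$. Hence $A_{\varepsilon}$ is also continuous up to $\varepsilon=0$, where it is the value of $A$ on the chain of curves $W_{m}+f_{m}([0,\infty])$, $m=0,\ldots,N-1$.

Consider the map
\begin{equation}
\Psi_{\varepsilon}(\xi)=\Big((R_{m,1},\re R_{m,2})_{m},\ (\Theta_{m})_{m},\ \sum_{m=0}^{N-1}\Delta_{m},\ A_{\varepsilon}\Big)\in\mathbb{R}^{3N}\times\mathbb{R}^{N}\times\mathbb{R}^{2}\times\mathbb{R}.
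\end{equation}
Suppose that $\Psi_{\varepsilon}(\xi)=0$ with $\varepsilon>0$. Then $w$ descends to $X$, and by Eq. (\ref{eq:residue}) all residues of $w^{*}dw$ vanish. The period around a neck vanishes. So does the period along the positive real axis, whose real part is $\frac{1}{2}\oint d|w|^{2}=0$ and whose imaginary part is $A_{\varepsilon}$. These two cycles generate $H_{1}(X)$, so $w^{*}dw$ is exact.

We have $\Psi_{0}(\xi_{0})=0$, and we claim that the smooth map $\Psi_{0}$ is a submersion at $\xi_{0}$. For $\varepsilon=0$ the residues $R_{m,j}$ depend only on $f_{m}$. Dropping the index $m$, they are
\begin{equation}
R_{j}=-\overline{b}_{j}(M_{j1}b_{1}+M_{j2}b_{2}),\qquad M_{jk}=(\overline{t}_{j}-t_{k})^{-2},
\end{equation}
where $M$ is a Hermitian matrix with non-zero entries. The equation $R_{1}=0$ is regular and determines $b_{2}$. On its solution set
\begin{equation}
R_{2}=-|b_{2}|^{2}\,\frac{\det M}{M_{11}},\qquad\det M=\frac{1}{16y_{1}^{2}y_{2}^{2}}-\frac{1}{|\overline{t}_{1}-t_{2}|^{4}},
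\end{equation}
where $t_{j}=x_{j}+\rmi y_{j}$. If $y_{1}y_{2}>0$, the determinant vanishes only for $t_{1}=t_{2}$. Hence $y_{1}y_{2}<0$, and $\det M$ is a nowhere vanishing function times
\begin{equation}
(x_{1}-x_{2})^{2}+(y_{1}+y_{2})^{2}+4y_{1}y_{2}.
\end{equation}
This is a non-degenerate quadratic form in $(x_{1}-x_{2},y_{1},y_{2})$, so its gradient is non-zero. Thus the first $3N$ components of $\Psi_{0}$ form a submersion.

These components vanish identically on the family of those $\xi$ for which every $f_{m}$ parametrises an arc. It is therefore enough to show that the other $N+3$ components form a submersion on this family. In it the chord and the two end directions of each arc can be varied independently, and we use three kinds of variation.
\begin{itemize}
\item Turning the initial direction of the $m$th arc changes $\Theta_{m}$ at a non-zero rate and leaves the other $\Theta_{n}$ unchanged.
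\item Changing one chord with all directions fixed keeps all $\Theta_{m}=0$ and changes $\sum\Delta_{m}$ arbitrarily.
\item Moving $W_{1}$ with all directions fixed keeps all $\Theta_{m}=0$ and $\sum\Delta_{m}=0$. By Lemma \ref{gradient} it changes $A_{0}$ at a non-zero rate.
\end{itemize}
This proves the claim.

Choose an affine subspace through $\xi_{0}$ on which $\Psi_{0}$ is a local diffeomorphism. On any small ball around $\xi_{0}$ in this subspace $\Psi_{\varepsilon}$ converges uniformly to $\Psi_{0}$. By the homotopy invariance of the Brouwer degree it has a zero in this ball for all small $\varepsilon$.
\end{proof}

From now on $\xi=\xi_{\varepsilon}$. The set $X_{\mathbb{R}}$ consists of two circles, the images of the positive and the negative real axis. We will use the following dichotomy twice. Given points $x_{\varepsilon}\in X$ with $\varepsilon\rightarrow0$, we can pass to a subsequence along which, in one fixed chart, either $u$ converges to some $u_{0}\in\mathbb{C}\backslash\{0\}$, or both $u$ and $v$ tend to $0$.

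\begin{lemma}
\label{nosolitary}
For small $\varepsilon$ the function $w$ satisfies the conditions of Lemma \ref{crit}.
\end{lemma}

\begin{proof}
Only (c) remains to be checked. Suppose that it fails at points $x_{\varepsilon}$ with $\varepsilon\rightarrow0$. If $u\rightarrow u_{0}$ and $u_{0}$ is not real, then in the limit $f_{m}(u_{0})=f_{m}(\overline{u}_{0})$. If $u_{0}$ is real, then $f_{m}'(u_{0})=0$. Both contradict Eq. (\ref{eq:ident}).

If $u$ and $v$ tend to $0$, we use $v-\overline{v}=\varepsilon(u-\overline{u})/|u|^{2}$ and Eq. (\ref{eq:chart}) to get
\begin{equation}
\label{eq:quotient}
\frac{w(u)-w(\overline{u})}{u-\overline{u}}=(\alpha_{m}+o(1))+\frac{\varepsilon}{|u|^{2}}(\beta_{m}+o(1)),
\end{equation}
where for real $u$ the left hand side is read as $w'(u)$. Here $\alpha_{m}$ and $\beta_{m}$ are evaluated at $\xi_{0}$, so both are positive multiples of $T_{m}$. The right hand side is therefore non-zero, which is again a contradiction.
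\end{proof}

We now have a map $\varphi=(z,w)$ as in Lemma \ref{crit}. We choose the imaginary constant in $z$ such that the point $u=1$ converges to the corresponding point of the lifted necklace. Away from the poles and the necks $w^{*}dw$ converges, and the real paths through the necks are short. It follows that on the real points of the $m$th chart $\varphi$ converges in $C^{1}$, away from the necks, to a parametrisation of $\Gamma_{m}\backslash\{P_{m},P_{m+1}\}$. Real points with $u,v\rightarrow0$ converge to $P_{m}$, and by Eq. (\ref{eq:quotient}) the direction of $w'$ at these points converges to $T_{m}$.

\begin{lemma}
\label{injective}
For small $\varepsilon$ the map $\varphi$ is injective on $X_{\mathbb{R}}$.
\end{lemma}

\begin{proof}
Suppose that there are distinct real points with the same image for a sequence $\varepsilon\rightarrow0$. The circles $\Gamma_{m}$ are embedded and meet only in the points $P_{m}$. Hence the two points either converge to the same point of one chart, or both tend into the same neck. The first case is impossible because $\varphi$ converges in $C^{1}$ to an immersion.

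In the second case let $(u,v)$ and $(u',v')$ be the coordinates of the two points. If $u$ and $u'$ have the same sign, then $\re(\overline{T}_{m}w)$ is strictly monotone between them by Eq. (\ref{eq:quotient}). So we can assume that $u>0>u'$.

Apply a similarity that makes $W_{m}=0$ and $g_{m}'(0)>0$. Since $\Theta_{m}=0$, Eq. (\ref{eq:neck}) gives $\im\tilde{g}_{m}'(0)=O(\varepsilon)$. We multiply the coordinates $u$ and $v$ by positive constants such that $g_{m}'(0)=\re\tilde{g}_{m}'(0)=1$. The product $uv=u'v'$ is then a negative number of order $\varepsilon$. Put $\rho=\max\{|u|,|v|,|u'|,|v'|\}$, so that $\varepsilon=O(\rho^{2})$. Where both coordinates are $O(\rho)$, the holomorphic functions $x=(w+w^{*})/2$ and $y=(w-w^{*})/(2\rmi)$ satisfy
\begin{equation}
x=u+v+O(\rho^{2}),\qquad y=k_{+}u^{2}+k_{-}v^{2}+o(\rho^{2}).
\end{equation}
Here $2k_{+}$ and $2k_{-}$ are the curvatures at $W_{m}$ of the arcs $m$ and $m-1$. By genericity $k_{+}\neq k_{-}$.

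Along a subsequence $(u,v,u',v')/\rho$ converges to some $(U,V,U',V')$ with $U\geq0\geq V$ and $V'\geq0\geq U'$. We have $UV=U'V'$, and equality of $x$ at the two points gives $U+V=U'+V'$. Hence $U'=V$ and $V'=U$. Equality of $y$ now gives $(k_{+}-k_{-})(U^{2}-V^{2})=0$, so $U=1$ and $V=-1$.

Since $dz=d\left(\frac{1}{2}(x^{2}+y^{2})+\rmi xy\right)-2\rmi y\,dx$, equality of $z$ means that $\int y\,dx=0$ along any path in the neck from $u'$ to $u$. We choose a path close to the upper half of the circle of radius $\rho$ and rescale it by $\rho$. This gives
\begin{equation}
\rho^{-3}\int y\,dx\longrightarrow\int_{-1}^{1}\left(k_{+}s^{2}+k_{-}s^{-2}\right)\left(1+s^{-2}\right)ds=\frac{8}{3}(k_{+}-k_{-})\neq0,
\end{equation}
where the integral on the right is taken along the upper half of the unit circle. This is a contradiction.
\end{proof}

By Lemma \ref{crit} the curve $\varphi(X)$ is defined by an irreducible tangential polynomial. Its degree is $2N$, the number of poles of $w$ on $X$. Let $K_{+}$ and $K_{-}$ be the images of the positive and the negative real axis. The discussion before Lemma \ref{injective} shows that both accumulate only on $\bigcup_{m}\Gamma_{m}$, and that the points and unit tangents of $K_{+}$ converge uniformly to those of the lifted necklace. This completes the proof of Theorem \ref{gluing}.

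\section{Finding generic necklaces}
\label{algo}

Let $L$ be a smooth Legendrian link. After a unitary change of coordinates it does not contain $P_{\infty}$. We obtain the polynomial of Theorem \ref{thmintro2} in four steps.
\ \\

\noindent\textbf{Step 1: Interpolating the components}

The projection of a component of $L$ to the $w$-plane is an immersion $\omega_{0}:\mathbb{R}/\mathbb{Z}\rightarrow\mathbb{C}$ with $A(\omega_{0})=0$. Put $\omega_{\rho}=\omega_{0}+\rmi\rho\,\omega_{0}'$. The derivative of $A(\omega_{\rho})$ at $\rho=0$ is $-2\int|\omega_{0}'|^{2}\neq0$. So for any small $\rho_{0}>0$ the numbers $A(\omega_{\pm\rho_{0}})$ have opposite signs.

For $|\rho|\leq\rho_{0}$ let $W_{m}=\omega_{\rho}(m/N)$ and let $T_{m}$ be the unit tangent of $\omega_{\rho}$ at this point. The angles $\theta_{m,\pm}$ are $O(1/N)$, so for large $N$ these data form a necklace. The parameters $\mu$ and $\lambda$ of its arcs are also $O(1/N)$. Therefore the necklace converges to $\omega_{\rho}$ in $C^{1}$ as $N\rightarrow\infty$, uniformly in $\rho$.

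By the intermediate value theorem, for large $N$ one of these necklaces has $A=0$. Taking first $\rho_{0}$ small and then $N$ large, we obtain a Legendrian necklace as close to the given component as we wish.
\ \\

\noindent\textbf{Step 2: Making each necklace generic}

The conditions in Definition \ref{generic} are open. It is thus enough to achieve them one at a time by arbitrarily small perturbations.

Fix an index $n$. With $W_{n}$ and $T_{n}$ fixed, varying $(W_{n+1},T_{n+1})$ is the same as varying the parameters $(|\gamma|,\mu,\lambda)$ of the $n$th arc. Up to a similarity that does not change, the circle $\Gamma_{n}$ is $\Gamma_{\mu/|\gamma|,\lambda/|\gamma|^{2}}$. So we can replace $\Gamma_{n}$ by any nearby $\mathbb{R}$-circle with the same tangent at $P_{n}$. By Lemma \ref{gradient} we can then restore $A=0$ by a small motion of $W_{n+3}$. The lifted arcs with indices $n+4,\ldots,n+N-1$ stay where they are. Perturbations of this kind clearly achieve (i) and (ii).

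For (iii) we treat the pairs $m$ and $n=m+j$ in the order $j=2,3,\ldots,\lfloor N/2\rfloor$. Since $N\geq8$, the perturbation of $\Gamma_{n}$ just described does not move $\Gamma_{m}$. The point $P_{n}$ does not lie on $\Gamma_{m}$. For $j=2$ this holds because $\Gamma_{m}$ meets $\Gamma_{m+1}$ only in $P_{m+1}$. For $j>2$ it holds because $\Gamma_{m}$ is already disjoint from $\Gamma_{n-1}$.

The possible circles $\Gamma_{n}$ are the fibres of a smooth map $S^{3}\backslash\{P_{n}\}\rightarrow\mathbb{R}^{2}$. The image of the curve $\Gamma_{m}$ under this map has measure zero, so almost every choice of $\Gamma_{n}$ is disjoint from $\Gamma_{m}$.
\ \\

\noindent\textbf{Step 3: Separating different necklaces}

By (i) none of the circles passes through $P_{\infty}$. The translations form a three-dimensional group that acts simply transitively on $S^{3}\backslash\{P_{\infty}\}$. Those that make one given circle meet another form a smooth image of a two-dimensional torus, and hence a set of measure zero. After small translations of the necklaces, circles that belong to different necklaces are therefore disjoint.
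\ \\

\noindent\textbf{Step 4: Assembling the polynomial}

Apply Theorem \ref{gluing} to each of the $c$ necklaces and let $p$ be the product of the resulting polynomials. It is stable. For small $\varepsilon$ the boundary zero sets of the factors are disjoint by Step 3, so $p$ is tangential.

The union $L_{+}$ of the knots $K_{+}$ is $C^{1}$-close to $L$. In a standard contact neighbourhood of $L$ \cite{geiges2008} it is therefore the $1$-jet of a small function on $L$, and scaling this function gives a Legendrian isotopy to $L$.
\ \\

This proves Theorem \ref{thmintro2} except for the degree bound. Since every link type has a Legendrian representative, it also proves Theorem \ref{thmintro}.

\section{Properties of the constructed polynomials}
\label{Props}

The degree of $p$ is twice the total number of arcs. If only the link type matters, few arcs are needed.

\begin{cor}
\label{degree}
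There is a constant $C$ such that for every link with a grid diagram of size $n$ the construction can be carried out with $L_{+}$ of this link type and $\deg p\leq Cn$.
\end{cor}

\begin{proof}
Write $w=x+\rmi y$ and $h=(xy-\im z)/2$, so that the Legendrian condition reads $dh=y\,dx$. Draw the grid diagram in the $(x,h)$-plane with segments of slope $\pm1$. Place each segment at the value of $y$ equal to its slope, and at each of the $2n$ corners join the two segments by a segment in the $y$-direction. The result is an embedded Legendrian polygon with $4n$ edges. Starting from the mirror image of the diagram if necessary, it has the required link type. Its projection to the $w$-plane has only right angles.

Fix an integer $k>\pi/(4\theta_{*})$. Round each corner of the projection by a quarter circle of small radius $\delta$. Divide each quarter circle into $k$ equal parts and each remaining straight part into two. The division points and their tangents form necklaces with $4n(k+2)$ arcs in total.

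On each necklace $A=O(\delta^{2})$. By Lemma \ref{gradient} we can make $A=0$ by moving the midpoint of one straight part by $O(\delta^{2})$. For small $\delta$ the lifted necklaces arise from the polygon by rounding its corners and a small perturbation, so they have the same link type. Steps 2 to 4 now give a polynomial of degree $8(k+2)n$.
\end{proof}

A non-split link of crossing number $\mathrm{cr}$ has a grid diagram of size at most $\mathrm{cr}+2$ \cite{bp2000}, so for such links the bound is also linear in the crossing number. The proof of Theorem \ref{thmintro2} is now complete.

Real-analytic Legendrian links are peak sets of functions holomorphic near $\overline{B}$ \cite{bs1976}. For our links the peak function can be rational.

\begin{cor}
\label{peak}
There is a rational function without poles on $\overline{B}$ that equals $1$ on $L_{+}\cup L_{-}$ and has modulus less than $1$ on the rest of $\overline{B}$.
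\end{cor}

\begin{proof}
Let $d=\deg p$ and $Ep=\zeta_{1}\partial_{1}p+\zeta_{2}\partial_{2}p$. We claim that $Ep/(Ep-(d+1)p)$ has these properties. On $L_{+}\cup L_{-}$ the form $dp$ is a non-zero multiple of $\overline{\zeta}_{1}d\zeta_{1}+\overline{\zeta}_{2}d\zeta_{2}$, so $Ep\neq0$ and the quotient equals $1$. At any other $\zeta\in\overline{B}$ we have $Ep/p=\sum_{j}(1-t_{j})^{-1}$, where the $t_{j}$ are the roots of $t\mapsto p(t\zeta)$. Since $|t_{j}|\geq1$, the real part of this sum is at most $d/2$. This implies $|Ep|<|Ep-(d+1)p|$.
\end{proof}

We now turn to Theorem \ref{thmintro3}. We associate a minimal surface in the complex hyperbolic plane to each tangential polynomial, by the construction of Eells and Wood \cite{ew1983} in its indefinite form \cite{eg1983}. We then compare this surface with its boundary by a monotonicity argument of the kind introduced by Anderson \cite{anderson1982}.

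We give $B$ its complex hyperbolic metric, normalised such that the distance $r$ from the origin satisfies $|\zeta|=\tanh r$. Lengths of curves in $S^{3}$ are Euclidean.

We need Allard's regularity theorem \cite{allard1972, simon1983} in the following form. For every $\eta>0$ there are $\delta,\vartheta\in(0,1)$ and $\rho_{0}>0$ with this property. Suppose that a stationary integral $2$-varifold in $\{r<\rho\}$, $\rho\leq\rho_{0}$, has the origin in its support and has mass at most $(1+\delta)\pi\rho^{2}$. Then in $\{r<\vartheta\rho\}$ it is, in normal coordinates, a graph of multiplicity one and slope at most $\eta$ over its tangent plane at the origin.

\begin{lemma}
\label{gap}
There is a constant $c_{0}>0$ with the following property. If $K$ is the boundary zero set of an irreducible tangential polynomial of degree $d\geq3$, then some automorphism of the ball maps $K$ to a link of length at least $2\pi+c_{0}$.
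\end{lemma}

\begin{proof}
Let $\varphi:X\rightarrow\mathbb{CP}^{2}$ be the normalisation of the curve and let $g$ be the genus of $X$. Give $\mathbb{C}^{3}$ the Hermitian form $-|Z_{0}|^{2}+|Z_{1}|^{2}+|Z_{2}|^{2}$, whose negative lines form $B$.

\emph{A ramification point.} For $x\in X$ let $\varphi^{\perp}(x)$ be the orthogonal complement of the tangent line at $x$. The map $\varphi^{\perp}$ is antiholomorphic, and it is birational onto its image because the Gauss map is. At a point of $K$ the tangent line of the curve is the complex tangent line of $S^{3}$, so there $\varphi^{\perp}=\varphi$. The two irreducible curves $\varphi^{\perp}(X)$ and $\varphi(X)$ thus have infinitely many common points and coincide.

Hence $\varphi^{\perp}=\varphi\circ\sigma$ for an antiholomorphic automorphism $\sigma$ of $X$. It fixes $\varphi^{-1}(K)$ pointwise and is therefore an involution. Conversely, the image of a fixed point is orthogonal to itself, so $X_{\mathbb{R}}=\varphi^{-1}(K)$.

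In particular the dual curve has degree $d$. By the Pl\"ucker formula this degree is $2d+2g-2-\kappa$, where $\kappa$ is the total ramification of $\varphi$. Thus $\kappa=d+2g-2>0$, and $\varphi$ is ramified at some point $x_{0}$. Since the curve is smooth along $K$, we have $x_{0}\notin X_{\mathbb{R}}$.

\emph{The minimal surface.} For $x\notin X_{\mathbb{R}}$ the lines $L_{1}=\varphi(x)$ and $L_{3}=\varphi(\sigma x)$ in $\mathbb{C}^{3}$ are positive and orthogonal. Their common orthogonal complement $L_{2}$ is a point $\psi(x)\in B$. Since $\psi\circ\sigma=\psi$, the map $\psi$ is defined on the interior of the compact surface $\Sigma=X/\sigma$.

The bundle $L_{1}$ is holomorphic and its derivative lies in the tangent line $L_{1}\oplus L_{2}$. The bundle $L_{3}$ is antiholomorphic and its derivative lies in $L_{2}\oplus L_{3}$. By orthogonality $\partial\psi$ takes values in $\operatorname{Hom}(L_{2},L_{3})$ and $\overline{\partial}\psi$ takes values in $\operatorname{Hom}(L_{2},L_{1})$. These spaces are orthogonal, so $\psi$ is weakly conformal.

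Let $Z$ be a local holomorphic lift of $\varphi$ near an unramified point. The $L_{2}$-component $s_{2}$ of $Z'$ satisfies $\overline{\partial}s_{2}\in L_{1}$, and $\partial\psi$ maps it to the $L_{3}$-component $s_{3}$ of $Z''$. The derivative $\overline{\partial}s_{3}$ lies in both $L_{1}\oplus L_{2}$ and $L_{2}\oplus L_{3}$, and hence in $L_{2}$. So $s_{2}$ and $s_{3}$ are holomorphic for the induced connections on $L_{2}$ and $L_{2}^{\perp}$. This means that $\partial\psi$ is holomorphic, which is the harmonic map equation. Therefore $\psi$ is a branched minimal immersion.

At $x_{0}$ we have $Z'\in L_{1}$ and so $\overline{\partial}\psi=0$. Thus $x_{0}$ is either a branch point of $\psi$ or a point with a complex tangent plane. Automorphisms of the ball are projective, so we can apply one and assume that $\psi(x_{0})=0$. Let $\ell$ be the length of $K$ after this normalisation.

\emph{A formula for $\ell$.} Decomposing $(1,0,0)$ along $L_{1}\oplus L_{2}\oplus L_{3}$ shows that on $\Sigma$
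\begin{equation}
\cosh^{2}r=1+\frac{1}{|\varphi|^{2}-1}+\frac{1}{|\varphi\circ\sigma|^{2}-1},
\end{equation}
where $|\cdot|$ is the Euclidean norm on $\mathbb{C}^{2}$. Near $X_{\mathbb{R}}$ choose a coordinate $s+\rmi y$ in which $\sigma$ is complex conjugation. The function $|\varphi|^{2}-1$ is non-negative, vanishes for $y=0$ and has Laplacian $4|\varphi'|^{2}$. It therefore equals $2|\varphi'(s)|^{2}y^{2}+O(y^{3})$.

It follows that $\psi$ is proper and that $1/\cosh r=|\varphi'(s)|\,y+O(y^{2})$ is smooth up to the boundary on $y\geq0$. So the function
\begin{equation}
G=\log\tanh(r/2)=-\operatorname{artanh}(1/\cosh r)
\end{equation}
is smooth up to $\partial\Sigma$, and its outward flux through $\partial\Sigma$ is $\ell$.

Let $\nu$ be the gradient of $r$ in $B$, let $J$ be the complex structure and let $\top$ denote the component tangent to the surface. The Hessian of $r$ has the eigenvalue $0$ on $\nu$, the eigenvalue $\coth r+\tanh r$ on $J\nu$, and the eigenvalue $\coth r$ on their orthogonal complement. Since $\psi$ is minimal, we obtain on $\Sigma$
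\begin{equation}
\label{eq:laplace}
\Delta G=\frac{2\cosh r}{\sinh^{2}r}\left(1-|\nu^{\top}|^{2}\right)+\frac{|(J\nu)^{\top}|^{2}}{\cosh r}\geq0,\qquad\Delta\cosh r\geq2\cosh r.
\end{equation}
Let $m_{0}\geq1$ be the number of preimages of the origin in $\Sigma$, counted with their branching multiplicities. Green's formula, which does not require $\Sigma$ to be orientable, gives
\begin{equation}
\label{eq:green}
\ell=2\pi m_{0}+\int_{\Sigma}\Delta G.
\end{equation}

\emph{The gap.} If $m_{0}\geq2$, then $\ell\geq4\pi$. Otherwise $\psi$ is an immersion at $x_{0}$ with a complex tangent plane. Since $\Delta G\geq0$, the flux of $G$ through $\{r=\rho\}$ is at most $\ell$, that is $\int_{r=\rho}|\nu^{\top}|\leq\ell\sinh\rho$. Integrating the second inequality in Eq. (\ref{eq:laplace}) then gives
\begin{equation}
\operatorname{Area}\{r<\rho\}\leq\tfrac{1}{2}\,\ell\sinh^{2}\rho.
\end{equation}

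Fix a small $\eta$ and the corresponding constants in Allard's theorem. Fix a small $\rho\leq\rho_{0}$ with $\sinh^{2}\rho\leq(1+\delta/3)\rho^{2}$. Either $\ell>2\pi(1+\delta/3)$, or Allard's theorem applies. In the second case the surface is a graph of slope at most $\eta$ over a complex line in $\{r<\vartheta\rho\}$. If $\eta$ and $\rho$ are small enough, $\nu$ is almost tangent to this graph and its tangent planes are almost complex, so $|(J\nu)^{\top}|\geq1/2$ on it. By Eq. (\ref{eq:laplace}) the integral in Eq. (\ref{eq:green}) is then at least a fixed positive multiple of $(\vartheta\rho)^{2}$. None of these constants depends on the polynomial.
\end{proof}

\begin{lemma}
\label{short}
Suppose that Legendrian knots $K_{k}$ converge to $S$ in the $C^{1}$-topology, and let $\ell_{k}$ be the length of the image of $K_{k}$ under an arbitrary automorphism of the ball. Then $\limsup\ell_{k}\leq2\pi$.
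\end{lemma}

\begin{proof}
An automorphism that sends $o\in B$ to the origin stretches Legendrian curves at $\zeta$ by the factor $\sqrt{1-|o|^{2}}/|1-\langle\zeta,o\rangle|$, where $\langle\cdot,\cdot\rangle$ is the standard Hermitian product on $\mathbb{C}^{2}$. This follows from \cite[Theorem 2.2.2]{rudin1980}. Write $o=2a/(1+|a|^{2})$ with $|a|<1$. Replacing the denominator by its real part gives
\begin{equation}
\label{eq:moebius}
\ell_{k}\leq\int_{K_{k}}\frac{1-|a_{k}|^{2}}{|\zeta-a_{k}|^{2}}\,ds
\end{equation}
for some $a_{k}\in B$. The right hand side is the length of the image of $K_{k}$ under a M\"obius transformation of the round sphere $S^{3}$. For a round circle such as $S$ this length is at most $2\pi$.

Pass to a subsequence with $a_{k}\rightarrow a\in\overline{B}$. If $a\notin S$, the integrals converge to the corresponding integral over $S$, which is at most $2\pi$.

If $a\in S$, the distance $D_{k}$ from $a_{k}$ to $K_{k}$ tends to $0$, and $1-|a_{k}|^{2}\leq2D_{k}$. Parametrise $K_{k}$ by arc length on an interval symmetric about $0$, such that $\zeta_{k}(0)$ is a point closest to $a_{k}$. Substitute $s=D_{k}t$ in Eq. (\ref{eq:moebius}). The integrand is then at most $2D_{k}^{2}/|\zeta_{k}(D_{k}t)-a_{k}|^{2}$. This converges to $2/(1+t^{2})$, because $a_{k}-\zeta_{k}(0)$ is perpendicular to $\zeta_{k}'(0)$. It is dominated by a fixed multiple of $1/(1+t^{2})$, because
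\begin{equation}
|\zeta_{k}(s)-a_{k}|\geq\max\left\{D_{k},\tfrac{1}{2}|\zeta_{k}(s)-\zeta_{k}(0)|\right\}
\end{equation}
and $|\zeta_{k}(s)-\zeta_{k}(0)|$ is at least a fixed multiple of $|s|$. The limit of the upper bounds is $\int_{\mathbb{R}}2\,dt/(1+t^{2})=2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro3}]
By Lemma \ref{short} there is a $C^{1}$-neighbourhood $\mathcal{U}$ of $S$, which we take to be open, such that all images of knots in $\mathcal{U}$ under automorphisms of the ball have length less than $2\pi+c_{0}$.

Suppose that $K\in\mathcal{U}$ is the boundary zero set of a tangential polynomial. Its zero set is smooth along the connected curve $K$, so $K$ is the boundary zero set of a single irreducible factor, which is again tangential. By Lemma \ref{gap} this factor has degree at most two. Hence $K$ lies on a conic.

Now choose a Legendrian knot $K_{0}\in\mathcal{U}$ that differs from $S$ but shares an arc with it. The only conic that contains this arc is $\zeta_{1}^{2}+\zeta_{2}^{2}=1$, which meets $S^{3}$ exactly in $S$. So $K_{0}$ lies on no conic. The space of conics is compact, and therefore no knot close to $K_{0}$ lies on a conic either. This gives the required open set.
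\end{proof}

This open set contains real-analytic Legendrian knots. They are totally tangential $\mathbb{C}$-links that cannot be approximated by boundary zero sets of tangential polynomials, although by Theorem \ref{thmintro2} they can be approximated by one of the two components of such a set.

\end{document}
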